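\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cG}{\mathcal G}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}

\title[The Toda degree by cutting and pasting]
{The degree of singular $SU(3)$ Toda systems\\ by cutting and pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Lee, Li, Wei, Yang and Zhang for the
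Leray--Schauder degree of the $SU(3)$ Toda system on a closed surface, with
singular sources of any strengths greater than $-1$. We attach a generating
series of degrees to every compact surface with boundary. The series is
unchanged by cutting along a closed curve, it is multiplicative under disjoint
unions, and for a disk it records the winding numbers of a hexagon. These three
facts determine it. No bubbling solution is constructed. The formula is obtained
outside the smaller of the two known exceptional sets, with no arithmetic
condition on the strengths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper $(M,g)$ is a closed, connected and oriented Riemannian
surface with unit area and Euler characteristic $\chi$, and $S\subset M$ is a
set of $\ell$ marked points. Given smooth positive functions $h_i^*$, parameters
$\rho_i>0$ and strengths $\alpha_{p,i}>-1$, the singular $SU(3)$ Toda system is
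\begin{equation}\label{eq:dirac}
 -\Delta_g\tilde u_i=\sum_{j=1}^2K_{ij}\rho_j
 \left(\frac{h_j^*e^{\tilde u_j}}{\int_Mh_j^*e^{\tilde u_j}\,dV}-1\right)
 -4\pi\sum_{p\in S}\alpha_{p,i}(\delta_p-1),
 \qquad K=\begin{pmatrix}2&-1\\-1&2\end{pmatrix},
\end{equation}
for two functions $\tilde u_1,\tilde u_2$ of mean zero. Let $G$ be the mean-zero
Green function, $-\Delta_gG(\cdot,p)=\delta_p-1$. The substitution
\begin{equation}\label{eq:weights}
 u_i=\tilde u_i+4\pi\sum_{p\in S}\alpha_{p,i}G(\cdot,p),\qquad
 h_i=h_i^*\exp\Bigl(-4\pi\sum_{p\in S}\alpha_{p,i}G(\cdot,p)\Bigr)
\end{equation}
turns \eqref{eq:dirac} into the fixed point equation
\begin{equation}\label{eq:toda}
 u=\mathcal T_\rho u,\qquad
 (\mathcal T_\rho u)_i=\sum_{j=1}^2K_{ij}\,
 G*\frac{\rho_jh_je^{u_j}}{\int_Mh_je^{u_j}\,dV},
\end{equation}
in the space $X_0$ of pairs of continuous functions of mean zero. The weights
$h_i$ lie in $L^q$ for some $q>1$, so $\mathcal T_\rho$ is compact. When the
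solutions form a bounded set, $d_\alpha(\rho_1,\rho_2)$ denotes the
Leray--Schauder degree of $I-\mathcal T_\rho$ on a large ball of $X_0$.

For the scalar mean field equation, Y.~Y.~Li \cite{Li} suggested finding the
degree from its jumps at the critical parameters. Chen and Lin carried this out
in \cite{CL03}, and in \cite{CL15} with singular sources. Malchiodi \cite{Mal}
recovered the regular formula by Morse theory. For the Toda system, a priori
bounds were obtained in \cite{LWZ,LWYZ}, the parity of the degree was studied in
\cite{MR}, and the first jumps were computed through shadow systems in
\cite{LLWY,LLYZ}. Lee, Li, Wei, Yang and Zhang then found all the degrees, first
for the regular system \cite{Reg} and then for arbitrary sources \cite{Sing}.
Their proof constructs all bubbling solutions near a critical parameter and
computes their local degrees.

The work closest to this paper is that of Hu, Wang and Zhang \cite{HWZ}. It
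contains a second proof of the formula and also treats Neumann problems and a
linear term. There the mixed difference of the degree at a crossing of two
critical lines is expressed as the degree of a problem with small fixed
normalizing constants. That problem is localized in disjoint charts, which gives
a product of local series, and $\chi$ arises as a sum of indices. In their more
general setting, the compactness and localization arguments take close to forty
pages \cite[Sections~2 and~3]{HWZ}.

\subsection{Main result}
Write $A_p=1+\alpha_{p,1}$ and $B_p=1+\alpha_{p,2}$, and define the locally
finite sets
\begin{equation}\label{eq:Lambda}
\begin{split}
 \Lambda_1&=\Bigl\{n+\sum_{p\in S}e_p:\ n\in\Z_{\ge0},\
            e_p\in\{0,A_p,A_p+B_p\}\Bigr\},\\
 \Lambda_2&=\Bigl\{n+\sum_{p\in S}e_p:\ n\in\Z_{\ge0},\
            e_p\in\{0,B_p,A_p+B_p\}\Bigr\}.
\end{split}
\end{equation}
We work in the ring of formal series in $x,y$ with integer coefficients whose
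exponents form a locally finite subset of $[0,\infty)^2$. Put
\begin{align*}
 P_{A,B}&=1-x^A-y^B+x^Ay^{A+B}+x^{A+B}y^B-x^{A+B}y^{A+B},\\
 F&=P_{1,1}=(1-x)(1-y)(1-xy).
\end{align*}
The series $F$ is invertible in this ring.

\begin{theorem}[Degree formula]\label{thm:main}
Let all $\alpha_{p,i}>-1$, and let $\rho_i>0$ and $\rho_i\notin4\pi\Lambda_i$
for $i=1,2$. Then the solutions of \eqref{eq:toda} form a bounded subset of
$X_0$, and
\begin{equation}\label{eq:main}
 d_\alpha(\rho_1,\rho_2)=\sum_{4\pi a<\rho_1,\ 4\pi b<\rho_2}
 [x^ay^b]\Bigl(F^{\chi-\ell}\prod_{p\in S}P_{A_p,B_p}\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
In the notation of \cite{Sing},
$\Gamma_i(\alpha)=4\pi\Lambda_i\setminus\{0\}$. Theorem~1.1 of that paper gives
\eqref{eq:main} in two cases. In case (i), $\rho_i$ avoids a set
$\mathcal C_i(\alpha)$ defined like $\Gamma_i(\alpha)$ but with a longer list of
values $e_p$, so that $\mathcal C_i(\alpha)\supseteq\Gamma_i(\alpha)$. In case
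(ii), $\rho_i$ avoids $\Gamma_i(\alpha)$, and either all strengths are integers
or $1,(A_p),(B_p)$ are rationally independent. Theorem~\ref{thm:main} contains
both cases.
\end{remark}

\subsection{The method and its sources}
We define a series of degrees $Z(\Omega)$ for compact surfaces $\Omega$ with
boundary. The main point is that $Z$ does not change when $\Omega$ is cut along
a closed curve. To see this we add to the Green function a smooth nonsymmetric
kernel which drives mass around the curve. No bubble can then form near the
curve, and the weight can be switched off there. A homotopy in two real
equations shows that $Z$ is multiplicative, and on a disk only radial solutions
count. The exponent $\chi-\ell$ is found by counting boundary circles, as for
the cut-and-paste invariants of \cite{KKNO}.

Deformations of the kernel, the product structure of the series and the disk as
a local model already appear in \cite{HWZ}. In contrast with \cite{Sing} and
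\cite{HWZ}, we neither compute nor localize a degree jump. The parameter stays
noncritical, and blow-up enters only through a priori bounds. The reduction to
radial functions is an instance of a known principle for circle actions
\cite{IMV}; axial symmetry was used for the scalar degree on the sphere by Lin
\cite{Lin}. Our classification of local masses follows the idea of Nie
\cite{Nie}, who compared the holomorphic invariants of the system at two radii
when the coefficients are constant. We extend this to variable coefficients by
means of a bound for products of Cauchy transforms, which is used in
\cite{Sing} to study the shape of regular bubbles.

None of these works is used as an input. We assume only standard elliptic
theory, the basic properties of the Leray--Schauder degree \cite{Dei}, and the
Riemann mapping theorem. Section~\ref{sec:proof} states the properties of $Z$
and deduces Theorem~\ref{thm:main}. Sections~\ref{sec:compact}--\ref{sec:disk}
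prove these properties.

\section{Proof of the degree formula}\label{sec:proof}

\subsection{Marked surfaces and notation}
If $\Phi$ is a compact perturbation of the identity with bounded zero set,
$\deg\Phi$ is its degree on a large ball. A homotopy of such maps is
\emph{admissible} if its zeros form a bounded set. A variable given explicitly by
its own equation can be \emph{eliminated}:
\begin{equation}\label{eq:elim}
 \Phi(\xi,\eta)=\bigl(\Phi_1(\xi,\eta),\,\eta-\psi(\xi)\bigr)
 \quad\Longrightarrow\quad
 \deg\Phi=\deg\Phi_1(\,\cdot\,,\psi(\cdot)).
\end{equation}
Indeed, replace $\eta$ by $(1-t)\eta+t\psi(\xi)$ in $\Phi_1$, then scale $\psi$
to zero in the second component, and use the product formula.

From now on masses are measured in units of $4\pi$. A \emph{marked surface} is a
compact oriented Riemannian surface $\Omega$, with a finite set $S$ of interior
points and strengths $\alpha_{p,i}>-1$ for $p\in S$. It may be disconnected, and
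its boundary is smooth and may be empty. At unmarked points we put
$\alpha_{p,i}=0$. The sets $\Lambda_i=\Lambda_i(\Omega)$ are given by
\eqref{eq:Lambda}. A pair $m\in(0,\infty)^2$ is \emph{noncritical} if
$m_i\notin\Lambda_i$ for $i=1,2$. By \emph{data} on $\Omega$ we mean the
following.
\begin{itemize}
\item[(a)] Weights $h_1,h_2$, smooth and positive on $\Omega\setminus S$, such
that $|z|^{-2\alpha_{p,i}}h_i$ is smooth and positive in a conformal coordinate
$z$ centered at $p\in S$.
\item[(b)] A smooth function $\omega$, positive in the interior, with $\omega=0$
and $d\omega\ne0$ on $\partial\Omega$.
\item[(c)] A symmetric kernel $\cG$, smooth off the diagonal, such that
$\cG(z,w)+2\log|z-w|$ is smooth in conformal charts.
\item[(d)] A smooth real kernel $k$ on $\Omega\times\Omega$, not necessarily
symmetric.
\end{itemize}
Condition (c) does not depend on the chart, because the difference quotient of a
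conformal change of coordinates is smooth and nonzero. It is satisfied by $4\pi$
times the Green function of a closed surface containing $\Omega$. Thus the data
form a nonempty convex set.

For $v\in C^0(\Omega)^2$ let $\mu=\mu(v)$ be the pair of measures
$\mu_i=\omega h_ie^{v_i}\,dV$. Kernels act on measures by integration in the
second variable. We consider the equation
\begin{equation}\label{eq:gen}
 v_i=c_i+\sum_{j=1}^2K_{ij}\,\cG\mu_j+k\mu_i,\qquad i=1,2,
\end{equation}
for $(v,c)\in C^0(\Omega)^2\times\R^2$. Its solutions of mass $m$ are the zeros
of
\[
 \Phi_m(v,c)=\bigl(v-c-K\cG\mu-k\mu,\ \mu(\Omega)-m\bigr).
\]
This is a compact perturbation of the identity, since $\cG$ and $k$ map $L^q$
compactly into $C^0$ for $q>1$.

\begin{proposition}[Degree of a marked surface]\label{prop:degree}
Let $m$ be noncritical.
\begin{itemize}
\item[\textup{(i)}] The zeros of $\Phi_m$ form a bounded set. The integer
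$d_\Omega(m)=\deg\Phi_m$ is independent of the data and locally constant in $m$.
\item[\textup{(ii)}] If $\Omega=M$ and $\rho=4\pi m$, the solutions of
\eqref{eq:toda} form a bounded set and $d_\alpha(\rho_1,\rho_2)=d_M(m)$.
\end{itemize}
\end{proposition}

Extend $d_\Omega$ by zero outside the quadrant and take its mixed second
differences at the points of $\Lambda_1\times\Lambda_2$. This gives the unique
series $Z(\Omega)$ with exponents in $\Lambda_1\times\Lambda_2$ such that
\begin{equation}\label{eq:Z}
 d_\Omega(m)=\sum_{a<m_1,\ b<m_2}[x^ay^b]Z(\Omega)
 \qquad\text{for all noncritical }m.
\end{equation}
It depends on the metric only through the conformal structure, since a change of
$dV$ can be absorbed in the weights.

\subsection{Reduction to the disk}

\begin{proposition}[Cutting]\label{prop:cut}
Let $[-2,2]\times\R/2\pi\Z$, with coordinates $(s,\theta)$, be smoothly embedded
in $\Omega\setminus(S\cup\partial\Omega)$, and let
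$\Omega'=\Omega\setminus\{|s|<1\}$. Then $Z(\Omega')=Z(\Omega)$.
\end{proposition}

\begin{proposition}[Disjoint unions]\label{prop:product}
For any two marked surfaces, $Z(\Omega'\sqcup\Omega'')=Z(\Omega')Z(\Omega'')$.
\end{proposition}

\begin{proposition}[The disk]\label{prop:disk}
Let $\Omega$ be diffeomorphic to a closed disk. Then $Z(\Omega)=P_{A_p,B_p}$ if
$S=\{p\}$, and $Z(\Omega)=F$ if $S=\varnothing$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma$ be the genus of $M$. Cut $M$ along one curve in each handle and
along a small circle about each marked point. What remains is one disk for each
$p\in S$, together with a connected unmarked surface $\Sigma$ of genus zero with
$2\gamma+\ell$ boundary circles. The three propositions give
\[
 Z(M)=Z(\Sigma)\prod_{p\in S}P_{A_p,B_p}.
\]
Attach a disk to each boundary circle of $\Sigma$ and extend the metric,
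obtaining an unmarked sphere $\widehat\Sigma$. Removing from each attached disk
an annulus adjacent to $\Sigma$ shows that
$Z(\widehat\Sigma)=Z(\Sigma)F^{2\gamma+\ell}$. Cutting $\widehat\Sigma$ along a
single curve shows that $Z(\widehat\Sigma)=F^2$. Hence
$Z(\Sigma)=F^{2-2\gamma-\ell}=F^{\chi-\ell}$. The theorem now follows from
\eqref{eq:Z} and Proposition~\ref{prop:degree}(ii).
\end{proof}

\section{Local masses and compactness}\label{sec:compact}

We write $D_r=\{|z|<r\}\subset\C$, $\partial=\partial_z$, and $d^2z$ for
Lebesgue measure. If $\nu$ is a positive measure of mass at most one on a
bounded set $U\subset\C$, Jensen's inequality for $\nu/\nu(U)$ gives the
estimate of Brezis and Merle \cite{BM},
\begin{equation}\label{eq:BM}
 \int_U\exp\Bigl(\int_U\bigl|\log|z-w|\bigr|\,d\nu(w)\Bigr)d^2z
 \le\sup_{w\in U}\int_U\bigl(|z-w|+|z-w|^{-1}\bigr)\,d^2z\le C(U).
\end{equation}

\subsection{The six local mass pairs}

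\begin{lemma}[Local masses]\label{lem:mass}
Let $A=1+\alpha_1>0$ and $B=1+\alpha_2>0$. For $i=1,2$, let
$\mu_i^n=f_i^n\,d^2z$ be positive measures on $D_1$ with bounded masses,
converging vaguely to $\mu_i$. Suppose that on $D_{1/2}\setminus\{0\}$ the
densities are smooth and positive and satisfy
\begin{equation}\label{eq:local}
 \log f_i^n(z)=2\alpha_i\log|z|+\sum_{j=1}^2K_{ij}
 \Bigl(\phi_j^n(z)-2\int\log|z-w|\,d\mu_j^n(w)\Bigr),
\end{equation}
where each derivative of positive order of $\phi_j^n$ is bounded on $D_{1/2}$
uniformly in $n$. Then $\sigma=(\mu_1(\{0\}),\mu_2(\{0\}))$ is one of the pairs
\begin{equation}\label{eq:six}
 (0,0),\quad(A,0),\quad(A,A+B),\quad(A+B,A+B),\quad(A+B,B),\quad(0,B).
\end{equation}
\end{lemma}

\begin{proof}
\noindent\textit{Step 1. Two almost holomorphic functions.}
We omit the index $n$ where possible. Put $\beta=K^{-1}\alpha$,
$\kappa_i=\db\partial\phi_i$ and $(a_1,a_2)=K^{-1}\partial\log f$. Off the
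origin,
\begin{equation}\label{eq:fields}
 a_i=\frac{\beta_i}z+\partial\phi_i-\int\frac{d\mu_i^n(w)}{z-w},\qquad
 \db a_i=\kappa_i-\pi f_i.
\end{equation}
Write $(a,b)=(a_1,a_2)$. The operators $L_1=\partial-(2a-b)$ and
$L_2=\partial-(2b-a)$ satisfy $L_if_i=0$. Define
\[
 W_2=\partial a+\partial b-a^2+ab-b^2,\qquad
 W_3=\partial^2a-2a\,\partial a+a\,\partial b+a^2b-ab^2.
\]
The product rule gives $\db W_2=L_1\db a+L_2\db b$ and
$\db W_3=(\partial-b)L_1\db a+aL_2\db b$. The densities therefore drop out:
\begin{equation}\label{eq:dbarW}
 \db W_2=L_1\kappa_1+L_2\kappa_2,\qquad
 \db W_3=(\partial-b)L_1\kappa_1+aL_2\kappa_2.
\end{equation}
For the model fields $(a,b)=(s/z,t/z)$ one has $W_j=w_j(s,t)z^{-j}$, with
$w_2=-s-t-s^2+st-t^2$ and $w_3=s(2+2s-t+st-t^2)$. Consequently
\begin{equation}\label{eq:indicial}
 \lambda(\lambda-1)(\lambda-2)+w_2\lambda+w_3
 =(\lambda+s)(\lambda-1-s+t)(\lambda-2-t).
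\end{equation}

\smallskip\noindent\textit{Step 2. The residues are almost constant.}
For $0<r<1/2$ consider the dilated quantities
\[
 f_i^r(z)=r^2f_i(rz),\quad a_i^r(z)=ra_i(rz),\quad
 \kappa_i^r(z)=r^2\kappa_i(rz),\quad W_j^r(z)=r^jW_j(rz),
\]
and $\mu_i^r=f_i^r\,d^2z$. They satisfy \eqref{eq:local}--\eqref{eq:dbarW} with
$\phi_j(rz)$ plus a constant in place of $\phi_j$, and the masses are unchanged.
Fix $\psi\in C_c^\infty(D_1)$ equal to one near $0$, and set
\[
 I_j^n(r)=-\frac1\pi\int z^{j-1}W_j^r\,\db\psi\,d^2z,\qquad j=2,3.
\]
A change of variables and an integration by parts give
\[
 I_j^n(r)-I_j^n(r/2)
 =\frac1\pi\int z^{j-1}\bigl(\psi(z)-\psi(2z)\bigr)\db W_j^r\,d^2z.
\]
Insert \eqref{eq:dbarW}, integrate by parts in the term
$\partial((2a^r-b^r)\kappa_1^r)$, and use \eqref{eq:fields}. The result is a sum
of integrals of a smooth function $\Xi$ times at most two Cauchy transforms
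$\int(z-w)^{-1}d\mu_i^r(w)$. Each $\Xi$ is supported in a fixed annulus and
satisfies $\|\Xi\|_{C^1}\le Cr^2$. The convolution
$\widehat\Xi(w)=\int\Xi(z)(z-w)^{-1}d^2z$ then satisfies
$\|\widehat\Xi\|_{C^1(\C)}\le Cr^2$. By Fubini's theorem and partial fractions,
the integrals with one and two Cauchy transforms equal
\[
 \int\widehat\Xi\,d\mu_i^r\qquad\text{and}\qquad
 \iint\frac{\widehat\Xi(w)-\widehat\Xi(w')}{w-w'}\,d\mu_i^r(w)\,d\mu_l^r(w').
\]
Both are $O(r^2)$. Summing over dyadic radii, we obtain
\begin{equation}\label{eq:drift}
 |I_j^n(r)-I_j^n(2^{-N}r)|\le Cr^2\qquad\text{uniformly in }n\text{ and }N\ge0.
\end{equation}

\smallskip\noindent\textit{Step 3. Limits of the residues.}
Take any sequence of pairs $(n,r)$ with $r\to0$ along which
$\mu_i^r\to\tau_i\delta_0$ vaguely on $\C$, $i=1,2$. We claim that
\begin{equation}\label{eq:limit}
 I_j^n(r)\longrightarrow w_j(\beta-\tau).
\end{equation}
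Let $U'\Subset U\Subset\C\setminus\{0\}$ be disks. Write $\log f_i^r=R_i+H_i$,
where $R_i$ is the contribution of $w\in U$ to the integrals in
\eqref{eq:local}. The masses in $U$ tend to zero, so $e^{|R_i|}$ is bounded in
$L^2(U)$ by \eqref{eq:BM}. In particular $\int_{U'}e^{R_i}$ is bounded away from
zero. Since $\nabla H_i$ is bounded on $U'$, the mass bound gives $H_i\le C$
there. Hence $f_i^r$ is bounded in $L^2_{\rm loc}(\C\setminus\{0\})$.

By \eqref{eq:fields}, on $\C\setminus\{0\}$ the fields $a_i^r$ are bounded in
$L^1_{\rm loc}$, they tend to $(\beta_i-\tau_i)/z$ in distributions, and
$\db a_i^r$ is bounded in $L^2_{\rm loc}$. By the interior estimate for $\db$,
they converge weakly in $H^1_{\rm loc}$, hence strongly in $L^3_{\rm loc}$.
Therefore $W_j^r\to w_j(\beta-\tau)z^{-j}$ in distributions off the origin. As
$\int z^{-1}\db\psi\,d^2z=-\pi$, this proves \eqref{eq:limit}.

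\smallskip\noindent\textit{Step 4. Conclusion.}
For fixed $n$, \eqref{eq:limit} applies with $\tau=0$. So \eqref{eq:drift} gives
$|I_j^n(r)-w_j(\beta)|\le Cr^2$ for all $n$ and $r$. If $r_n\to0$ slowly enough,
\eqref{eq:limit} applies to $(n,r_n)$ with $\tau=\sigma$. Thus
$w_j(\beta-\sigma)=w_j(\beta)$ for $j=2,3$, and the cubic \eqref{eq:indicial}
has the same roots for $(s,t)=\beta-\sigma$ as for $(s,t)=\beta$. After adding
$\beta_1$ to all roots, this says that
\[
 (\sigma_1,\ A-\sigma_1+\sigma_2,\ A+B-\sigma_2)
 \quad\text{is a permutation of}\quad(0,\ A,\ A+B).
\]
The six permutations give \eqref{eq:six}.
\end{proof}

\subsection{Compactness}
Fix $1<q<q_0$, depending only on the strengths, such that weights as in (a) lie
in $L^{q_0}$. Define $q_1$ by $1/q=1/q_0+1/q_1$ and put
$\varepsilon_0=1/(4q_1)$. In the next lemma condition (b) is relaxed.

\begin{lemma}[Concentration alternative]\label{lem:alt}
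Let $(h,\omega,\cG,k)$ range over a line segment whose endpoints satisfy
\textup{(a)}, \textup{(c)} and \textup{(d)}. At both endpoints let $\omega\ge0$
be Lipschitz, and smooth and positive outside a closed set $E$ with
$\partial\Omega\subset E\ne\Omega$. Let $(v^n,c^n)$ solve \eqref{eq:gen} for a
convergent sequence of points of the segment, with
$\mu_i^n\rightharpoonup\mu_i$ as finite measures and
$c_i^n\to c_i\in[-\infty,\infty]$. Assume that
\begin{equation}\label{eq:small}
 (\mu_1+\mu_2)(\{p\})<\varepsilon_0\qquad\text{for all }p\in E.
\end{equation}
Then $c_1,c_2<\infty$, and the following hold.
\begin{itemize}
\item[\textup{(i)}] If $c_i=-\infty$, then $\mu_i(\Omega)\in\Lambda_i$.
\item[\textup{(ii)}] If $c_1$ and $c_2$ are finite, then $v^n$ is bounded in
$C^0(\Omega)^2$.
\end{itemize}
In particular, $(v^n,c^n)$ is bounded if $\mu(\Omega)$ is noncritical.
\end{lemma}

\begin{proof}
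\noindent\textit{Step 1. The blow-up set.}
The functions $u^n=v^n-c^n$ converge in $L^1$ to $u=K\cG\mu+k\mu$, with the
limiting kernels. Jensen's inequality on a small disk away from $E\cup S$ gives
$c_i^n\le C$. Let $\mathcal B$ be the finite set of atoms of $\mu_1+\mu_2$ of
size at least $\varepsilon_0$. A point $p\notin\mathcal B$ has a coordinate
neighborhood $U$ with $(\mu_1^n+\mu_2^n)(U)<\varepsilon_0$ for large $n$. Near
$p$,
\[
 |u_i^n(z)|\le C+4\int_U\bigl|\log|z-w|\bigr|\,d(\mu_1^n+\mu_2^n)(w).
\]
By \eqref{eq:BM}, $e^{u_i^n}$ is bounded in $L^{q_1}$ near $p$. So the density of
$\mu_i^n$ is $O(e^{c_i^n})$ in $L^q$ there, and $u^n$ is uniformly bounded on a
smaller neighborhood of $p$.

By \eqref{eq:small}, $\mathcal B$ does not meet $E$. In a small conformal chart
centered at $p\in\mathcal B$, equation \eqref{eq:gen} takes the form
\eqref{eq:local}, and the densities are smooth off $p$ by elliptic regularity.
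Hence $\sigma=\mu(\{p\})$ is a nonzero pair in \eqref{eq:six}, with
$(A,B)=(1+\alpha_{p,1},1+\alpha_{p,2})$.

\smallskip\noindent\textit{Step 2. The two assertions.}
If $c_i=-\infty$, the $L^q$ estimate shows that $\mu_i$ is carried by
$\mathcal B$. Adding its atoms gives (i).

For (ii) it suffices to show that $\mathcal B$ is empty. Suppose
$p\in\mathcal B$. Each nonzero pair in \eqref{eq:six} satisfies
$(K\sigma)_i>1+\alpha_{p,i}$ for some $i$. The mean of $\log|z-w|$ over $|z|=r$
is $\log\max(r,|w|)$, so the mean of $u_i$ over this circle is
$-(2(K\sigma)_i+o(1))\log r$ as $r\to0$. By Jensen's inequality, the mean of
$|z|^{2\alpha_{p,i}}e^{u_i}$ exceeds $r^{-2}$ for small $r$. This function is
thus not integrable near $p$. Since $c_i$ is finite and the masses are bounded,
this contradicts Fatou's lemma.
\end{proof}

\subsection{An integral identity}
We verify \eqref{eq:small} by an identity of Kazdan--Warner type. Its proof uses
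the symmetrization known from the theory of vortex sheets \cite{Del,Sch}. For a
vector field $Y$, the symbols $Y_z$ and $Y_w$ denote its action on the first and
second variables of a kernel.

\begin{lemma}[Balance along a vector field]\label{lem:balance}
Let $(v,c)$ solve \eqref{eq:gen}, where in place of \textup{(b)} we only assume
that $\omega\ge0$ is Lipschitz and vanishes on $\partial\Omega$. Let $Y$ be a
smooth vector field vanishing at the points of $S$. Then
\begin{multline}\label{eq:balance}
 \sum_i\Bigl(\int(Y\omega)h_ie^{v_i}\,dV+\iint Y_zk\,d\mu_i\,d\mu_i\Bigr)\\
 =-\sum_i\int(\dive Y+Y\log h_i)\,d\mu_i
  -\frac12\sum_{i,j}K_{ij}\iint(Y_z+Y_w)\cG\,d\mu_i\,d\mu_j.
\end{multline}
The right-hand side is bounded in terms of $Y$, $h$, $\cG$ and $\mu(\Omega)$,
independently of $\omega$ and $k$.
\end{lemma}

\begin{proof}
Off $S$ the densities $f_i=\omega h_ie^{v_i}$ are locally bounded, so $v$ is
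$C^1$ there. The field $f_iY$ vanishes on $\partial\Omega$, and its flux through
a circle of radius $r$ about $p\in S$ is $O(r^{2+2\alpha_{p,i}})$. Hence
$\int\dive(f_iY)\,dV=0$. Expand the divergence, insert \eqref{eq:gen}, sum over
$i$, and use the symmetry of $K$ and $\cG$. This gives \eqref{eq:balance}. The
integrals of $Y_z\cG$ converge absolutely: near $p\in S$ we have
$|Y_z\cG|\le C(1+|w|/|z-w|)$, and $|w|f_j(w)$ is integrable to a power greater
than two.

Finally, $Y\log h_i$ is bounded because $Y$ vanishes on $S$. The kernel
$(Y_z+Y_w)\cG$ is bounded because its singular part is
$-2(Y(z)-Y(w))\cdot(z-w)/|z-w|^2$.
\end{proof}

Consider a sequence as in Lemma~\ref{lem:alt}, without assuming
\eqref{eq:small}, and suppose that (b) holds near $\partial\Omega$ at both ends
of the segment. Choose an inward field $Y$, supported in a thin collar of
$\partial\Omega$, such that along the segment $Y\omega\ge0$ everywhere and
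$Y\omega\ge1$ in a thinner collar. By \eqref{eq:balance}, the integral of
$h_ie^{v_i^n}$ over the thinner collar is bounded. The $\mu_i^n$-mass within
distance $\delta$ of $\partial\Omega$ is therefore at most $C\delta$, and
\begin{equation}\label{eq:boundary}
 \mu_1(\partial\Omega)=\mu_2(\partial\Omega)=0.
\end{equation}
In particular, for data satisfying (a)--(d), Lemma~\ref{lem:alt} always applies
with $E=\partial\Omega$.

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
(i) Move the data along a segment, and move $m$ along a segment of noncritical
pairs. By Lemma~\ref{lem:alt} and \eqref{eq:boundary}, every sequence of zeros
has a bounded subsequence. So the homotopy is admissible.

(ii) Take $h_i$ from \eqref{eq:weights}, $\omega=1$, $\cG=4\pi G$ and $k=0$.
Compose $\Phi_m$ with the shear $(u,c)\mapsto(u+c,c)$, which is joined to the
identity through shears. The mass equations become $e^{c_i}J_i(u)-m_i=0$, where
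$J_i(u)=\int_Mh_ie^{u_i}\,dV$. The left-hand side has the sign of
$c_i-\log(m_i/J_i(u))$, so it can be deformed linearly to this expression without
changing the zeros. Eliminating $c$ leaves $I-\mathcal T_\rho$ on $C^0(M)^2$.
Since $\mathcal T_\rho$ takes values in $X_0$, we may also eliminate the mean of
$u$.
\end{proof}

\section{Cutting and the product formula}\label{sec:cut}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
The surfaces $\Omega$ and $\Omega'$ have the same sets $\Lambda_i$. Fix a
noncritical $m$, and fix $h$ and $\cG$ on $\Omega$.

\smallskip\noindent\textit{Step 1. The homotopy.}
Choose $\omega_0$ as in (b), equal to one on the annulus $\{|s|\le2\}$. Choose a
Lipschitz function $\omega_1$ which equals $\omega_0$ off this annulus, depends
only on $s$ in it, vanishes for $|s|\le1$, and satisfies (b) on $\Omega'$. Put
$\omega_t=(1-t)\omega_0+t\omega_1$.

Take $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. For
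a large integer $N$, let $\Theta$ be a smooth $2\pi$-periodic function with
$\Theta'\ge-1$ and $\Theta'(0)=N$; for instance, $1+\Theta'$ may be a Fej\'er
kernel. Define
\[
 Y=\eta(s)\,\partial_\theta,\qquad
 k\bigl((s,\theta),(s',\theta')\bigr)=\eta(s)\eta(s')\,\Theta(\theta-\theta'),
\]
both extended by zero. We use the homotopy formed by the maps $\Phi_m$ with data
$(h,\omega_t,\cG,k)$.

\smallskip\noindent\textit{Step 2. Admissibility.}
Since $Y\omega_t=0$, Lemma~\ref{lem:balance} shows that every zero of the homotopy
satisfies
\[
 \sum_i\iint(1+Y_zk)\,d\mu_i\,d\mu_i\le C_1,
\]
with $C_1$ independent of $t$ and of $N$. Fix $N>2C_1/\varepsilon_0^2$. The kernel
$1+Y_zk$ is continuous, so the inequality passes to weak limits. It is
nonnegative, and it equals $N+1$ at $(p,p)$ if $|s(p)|\le1$. For such $p$, every
weak limit therefore satisfies
\[
 (\mu_1+\mu_2)(\{p\})^2\le2\sum_i\mu_i(\{p\})^2\le\frac{2C_1}{N+1}
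 <\varepsilon_0^2.
\]
Together with \eqref{eq:boundary}, this is \eqref{eq:small} for
$E=\partial\Omega\cup\{|s|\le1\}$. By Lemma~\ref{lem:alt} the homotopy is
admissible.

\smallskip\noindent\textit{Step 3. The endpoints.}
At $t=0$ the degree is $d_\Omega(m)$. At $t=1$ the measures $\mu(v)$ depend only
on $v|_{\Omega'}$. Using a bounded linear extension operator, split $C^0(\Omega)$
into $C^0(\Omega')$ and the functions vanishing on $\Omega'$. The second part of
$v$ is eliminated by \eqref{eq:elim}. What remains is the map $\Phi_m$ of
$\Omega'$ with the restricted data, whose degree is $d_{\Omega'}(m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Put $\Omega=\Omega'\sqcup\Omega''$, and use primes for objects on the two parts.
Then $\Lambda_i=\Lambda_i'+\Lambda_i''$. Take $k=0$, and let $\cG$ vanish between
the two parts. Fix $m$ noncritical for $\Omega$.

\smallskip\noindent\textit{Step 1. The homotopy.}
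The finite sets $\Lambda_i'\cap[0,m_i]$ and $(m_i-\Lambda_i'')\cap[0,m_i]$ are
disjoint, because $m_i\notin\Lambda_i$. Choose a real polynomial $\varphi_i$ with
simple zeros which is negative on the first set and positive on the second. Give
each part its own constants, and write
\[
 R'=v'-c'-K\cG'\mu',\qquad m'=\mu'(\Omega'),
\]
and likewise $R''$ and $m''$. With
$\varphi(m')=(\varphi_1(m_1'),\varphi_2(m_2'))$, define
\[
 \Psi_t(v',c',v'',c'')=
 \bigl(R',\ (1-t)(c'-c'')+t\varphi(m'),\ R'',\ m'+m''-m\bigr).
\]
Eliminating $c'$ shows that $\deg\Psi_0=d_\Omega(m)$.

Suppose that a sequence of zeros of the homotopy tends to infinity. The masses
are bounded, so after passing to a subsequence Lemma~\ref{lem:alt} applies on
each part, and one of the four constants tends to $-\infty$. If
$c_i'\to-\infty$, then $\lim m_i'\in\Lambda_i'$. Hence
$\lim m_i''\notin\Lambda_i''$, and $c_i''$ stays bounded. So $c_i'-c_i''$ and
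$\varphi_i(m_i')$ are both eventually negative, which is impossible at a zero of
$\Psi_t$. If $c_i''\to-\infty$, both are eventually positive, for the same reason.
The homotopy is therefore admissible.

\smallskip\noindent\textit{Step 2. The degree at $t=1$.}
At a zero of $\Psi_1$ we have $m'=\zeta$, where $\zeta_i\in(0,m_i)$ is a zero of
$\varphi_i$. By the choice of $\varphi$, the pairs $\zeta$ and $m-\zeta$ are
noncritical for $\Omega'$ and $\Omega''$, respectively. Let
$\epsilon_i(\zeta_i)$ be the sign of the derivative of $\varphi_i$ at $\zeta_i$.
On the open set where $m'$ is close to $\zeta$, the linear homotopy from $\Psi_1$
to
\[
 \bigl(R',\ (\epsilon_i(\zeta_i)(m_i'-\zeta_i))_{i=1,2},\ R'',\
 m''-(m-\zeta)\bigr)
\]
does not move the zeros. Additivity and the product formula give
\[
 d_\Omega(m)=\sum_\zeta\epsilon_1(\zeta_1)\epsilon_2(\zeta_2)\,
 d_{\Omega'}(\zeta)\,d_{\Omega''}(m-\zeta).
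\]
Expand the last two factors by \eqref{eq:Z}. The product of the coefficient of
$Z(\Omega')$ at $(a_1,a_2)$ and that of $Z(\Omega'')$ at $(b_1,b_2)$ occurs with
the multiplicity
\[
 \prod_{i=1}^2\ \sum_{a_i<\zeta_i<m_i-b_i}\epsilon_i(\zeta_i).
\]
If $a_i+b_i<m_i$, the $i$th sum equals one, since
$\varphi_i(a_i)<0<\varphi_i(m_i-b_i)$. Otherwise it is empty. Thus
$Z(\Omega')Z(\Omega'')$ satisfies \eqref{eq:Z} for $\Omega$.
\end{proof}

\section{The degree of the disk}\label{sec:disk}

\begin{proof}[Proof of Proposition~\ref{prop:disk}]
Marking a point with zero strengths changes neither the data nor the sets
$\Lambda_i$, so we may assume $S=\{p\}$. By the Riemann mapping theorem there is a
conformal diffeomorphism, smooth up to the boundary, from $\Omega$ onto the closed
unit disk $\D$ which sends $p$ to $0$. So let $\Omega=\D$, drop the index $p$, and
take the data
\[
 h_i=\pi^{-1}|z|^{2\alpha_i},\qquad\omega=1-|z|^2,\qquad
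 \cG(z,w)=-2\log|z-w|,\qquad k=0.
\]
Fix a noncritical $m$.

\smallskip\noindent\textit{Step 1. Reduction to radial functions.}
Let $Y=\partial_\theta$ be the rotation field, let
$k_*=-Y_ze^{z\bar w+\bar zw}$, and let $\overline{\cG}\mu$ be the angular mean of
$\cG\mu$. Deform the first component of $\Phi_m$ to
\[
 v-c-(1-t)K\cG\mu-tK\overline{\cG}\mu-t(1-t)k_*\mu,\qquad0\le t\le1.
\]
At a zero, repeat the computation of Lemma~\ref{lem:balance}. The field $Y$ is
divergence free and annihilates $\omega$, $h_i$ and $\overline{\cG}\mu_i$, and
$(Y_z+Y_w)\cG=0$. Only the term with $k_*$ survives. For $0<t<1$, expanding the
exponential gives
\[
 0=\sum_i\iint Y_zk_*\,d\mu_i\,d\mu_i
  =\sum_i\sum_{j,l\ge0}\frac{(j-l)^2}{j!\,l!}
   \Bigl|\int z^j\bar z^{\,l}\,d\mu_i\Bigr|^2.
\]
All moments with $j\ne l$ vanish, so $\mu$ is rotation invariant and $v$ is
radial. For $t=1$ the equation itself shows that $v$ is radial. For radial $v$ we
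have $\overline{\cG}\mu=\cG\mu$ and $k_*\mu=0$. Hence every zero of the homotopy is
a zero of $\Phi_m$, and the homotopy is admissible. At $t=1$ we eliminate the
nonradial part of $v$. Thus $d_\D(m)$ is the degree of $\Phi_m$ restricted to
radial functions.

In the radial class we next deform $\omega$ linearly to $1$. Weak limits of
rotation invariant measures have no atoms on $E=\partial\D$, so this homotopy is
admissible by Lemma~\ref{lem:alt}. From now on $v$ is radial and $\omega=1$.

\smallskip\noindent\textit{Step 2. Reduction to a map of the plane.}
In the variable $\tau=|z|^2$ we have $\cG\mu_i=\cG\mu_i(0)-V\mu_i$, where
\[
 V\mu_i(\tau)=\int_0^\tau\log(\tau/s)\,s^{\alpha_i}e^{v_i(s)}\,ds.
\]
Scaling the constant term $K\cG\mu(0)$ to zero leaves the $v$-components of the
zeros unchanged and shifts $c$ by a bounded amount. We arrive at the map
\begin{equation}\label{eq:volterra}
 (v,c)\longmapsto\bigl(v-c+KV\mu(v),\ \mu(v)(\D)-m\bigr).
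\end{equation}
Its first equation is solved by the classical radial solutions (see \cite{LWY}),
which we verify directly. Put $L=A+B$, $\xi_1=e^{c_1}/A^2$, $\xi_2=e^{c_2}/B^2$ and
\[
 Q_1=1+\xi_1\tau^A+\frac{A^2}{L^2}\xi_1\xi_2\tau^L,\qquad
 Q_2=1+\xi_2\tau^B+\frac{B^2}{L^2}\xi_1\xi_2\tau^L,\qquad v^c=c-K\log Q.
\]
With a dot for $\tau\,d/d\tau$, multiplying out gives
\[
 Q_1\ddot Q_1-\dot Q_1^2=e^{c_1}\tau^AQ_2,\qquad
 Q_2\ddot Q_2-\dot Q_2^2=e^{c_2}\tau^BQ_1.
\]
In other words, $(\tau\,d/d\tau)^2\log Q_i=\tau^{1+\alpha_i}e^{v_i^c}$.
Integrating from $0$, we find $\log Q_i=V\mu_i(v^c)$. So $v^c=c-KV\mu(v^c)$, and
the masses of $v^c$ are
\[
 \mathfrak m_i(c)=\dot Q_i(1)/Q_i(1).
\]

In both components of \eqref{eq:volterra} replace $\mu(v)$ by
$(1-t)\mu(v)+t\mu(v^c)$. At a zero,
\[
 |v-v^c|(\tau)\le C\int_0^\tau|\log s|\,s^{\min(\alpha_1,\alpha_2)}|v-v^c|(s)\,ds,
\]
so $v=v^c$ by Gronwall's inequality. The zeros are thus independent of $t$. At
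$t=1$ the map is $(v-v^c,\mathfrak m(c)-m)$. Eliminating $v$, we see that
$d_\D(m)$ is the winding number about $m$ of the image under $\mathfrak m$ of a
large circle in $\R^2$.

\smallskip\noindent\textit{Step 3. The winding number.}
The number $\mathfrak m_1(c)$ is the average of $0,A,L$ with weights that are fixed
positive multiples of $1,e^{c_1},e^{c_1+c_2}$. As $c\to\infty$ along a ray, it
tends to $0$, $A$ or $L$ according as $0$, $c_1$ or $c_1+c_2$ is the strict maximum
of these three numbers. The convergence is locally uniform in the direction, away
from $(0,-1)$, $(1,0)$ and $(-1,1)$. Similarly, $\mathfrak m_2(c)$ tends to $0$,
$B$ or $L$ according to the maximum of $0,c_2,c_1+c_2$, away from the directions
$(1,-1)$, $(0,1)$ and $(-1,0)$. These six directions bound six sectors. Taken
counterclockwise from the third quadrant, the limits of $\mathfrak m$ in the
sectors are the vertices of the closed polygon
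\[
 (0,0)\to(A,0)\to(A,L)\to(L,L)\to(L,B)\to(0,B)\to(0,0).
\]
On the arc joining the bisectors of two adjacent sectors, one coordinate
$\mathfrak m_i$ converges uniformly to an element of $\Lambda_i$. For a large
circle, the image of this arc and the corresponding edge therefore lie in a thin
horizontal or vertical strip which misses $m$. So the image of the circle is
homotopic to the polygon in $\R^2\setminus\{m\}$.

Count the signed crossings of the polygon with the horizontal ray from $m$ to the
left. A vertical edge from $(a,b')$ to $(a,b)$ contributes
$\mathbf 1_{a<m_1}(\mathbf 1_{b<m_2}-\mathbf 1_{b'<m_2})$, which is the partial sum
\eqref{eq:Z} for the series $x^ay^b-x^ay^{b'}$. The three vertical edges give
\[
 Z(\D)=(x^Ay^L-x^A)+(x^Ly^B-x^Ly^L)+(1-y^B)=P_{A,B}.\qedhere
\]
\end{proof}

\end{document}
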